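# Fisher zeros of bounded-degree graphs: the optimal disk and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ising partition function of a graph of maximum degree at most $\Delta\ge3$ is nonzero whenever $\left|\frac{b-1}{b+1}\right|\le\frac1{\Delta-1}$. This radius is optimal for every $\Delta$. We also prove that the zero-free region extends past this disk in every non-real direction, by a factor independent of $\Delta$. This answers both questions posed by Patel, Regts and Stam.

## 1. Introduction

Graphs are finite and loopless, and parallel edges are allowed. For $G=(V,E)$ let $Z_{\rm Ising}(G;b)=\sum_{\sigma:V\to\{0,1\}}b^{m(\sigma)}$, where $m(\sigma)$ counts monochromatic edges. Call $A\subseteq E$ *even* if all degrees in $(V,A)$ are even, and put
$$Z_G(\mathbf x)=\sum_{A\text{ even}}\ \prod_{e\in A}x_e .$$
We write $Z_G(x)$ when all $x_e$ equal $x$. Van der Waerden's identity (see [PRS, §2]) states that
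$$Z_G(x)=(1-x)^{|E|}\,2^{-|V|}\,Z_{\rm Ising}(G;b),\qquad x=\frac{b-1}{b+1}.$$
We therefore work with $Z_G$. Throughout, $\Delta\ge3$ and $d=\Delta-1$.

### Previous results

The following regions are known to be zero-free for all simple graphs of maximum degree at most $\Delta$.

- A thin neighbourhood of each compact subinterval of $(-1/d,1/d)$, by Liu, Sinclair and Srivastava [LSS].
- A diamond-shaped region, by Barvinok and Barvinok [BB].
- The disk $|x|\le\tan\frac{\pi}{4d}$, by Galanis, Goldberg and Herrera-Poyatos [GGH].
- The disk $|x|\le\frac1d\big(1-\frac1{\sqrt{2d}}\big)^2$, by Patel, Regts and Stam [PRS]. They also obtain radius $(1-\varepsilon)/d$ when the girth is large enough.

To our knowledge these are still the best worst-case bounds. The recent results of [BHLLR, CWZ] reach further along the negative real axis, but they concern random regular graphs.

Patel, Regts and Stam observe that their disk is asymptotically optimal in one real direction unless $\mathrm P=\mathrm{NP}$. They ask whether the radius can be raised to $1/d$. They also ask whether the disk is essentially optimal in other directions, such as the imaginary one. We show that the answers are yes and no, respectively.

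### New results

**Theorem 1.** There is an open set $U\subset\mathbb C$, star-shaped about $0$ and containing $\{|z|\le1\}\setminus\{-1,1\}$, such that the following hold for every $\Delta\ge3$.

**(a)** If $G$ has maximum degree at most $\Delta$ and $|x_e|\le1/d$ for all $e$, then $Z_G(\mathbf x)\neq0$.

**(b)** If $G$ has maximum degree at most $\Delta$ and $dx\in U$, then $Z_G(x)\ne0$.

**(c)** Both $1/d$ and $-1/d$ are limits of zeros of $Z_G$ for simple bipartite $\Delta$-regular graphs $G$.

Thus the closure of the set of all zeros meets the disk $|x|\le1/d$ in exactly the two points $\pm1/d$. For $\Delta=3$, the radii $0.125$ of [PRS] and $0.414\ldots$ of [GGH] become the optimal $0.5$.

By (b), there is an absolute constant $\varepsilon>0$ such that a neighbourhood of the segment $\{it:|t|\le(1+\varepsilon)/d\}$ is zero-free. We do not optimise $U$, and we do not determine the exact threshold on the imaginary axis. As in [PRS], the interpolation method [Bar, PR] turns (b) into an FPTAS for fixed $\Delta$ and fixed algebraic $x$ with $dx\in U$.

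Part (c) is the expected behaviour at the tree threshold. We include an elementary proof that needs no complexity assumption.

We also prove a bound adapted to the individual graph. Let $B$ be the weighted non-backtracking matrix. It is indexed by directed edges, with $B_{\vec e,\vec f}=|x_f|$ if $\vec f$ starts where $\vec e$ ends and $f\ne e$, and all other entries zero.

**Theorem 2.** If $B$ has spectral radius less than $1$, then $Z_G(\mathbf x)\ne0$.

For planar graphs, Theorem 2 follows from the Kac–Ward formula. For positive weights, the spectral radius of $B$ also appears in recent work on sampling [NL].

### Method

We decompose even sets into circuits and give each circuit a complex weight $N$, so that $N=1$ is the Ising model. Section 2 proves zero-freeness on the sharp disk for all $|N|<5/4$.

Sections 3 and 4 introduce a parameter $w$ that connects this model to a power of the Ihara zeta function. That function has no non-real singularities near the circle $|x|=1/d$. Section 5 uses a Hartogs-type argument, first in $w$ and then in $N$, to transfer this property to the Ising model. Sections 6 and 7 prove Theorem 1(c) and Theorem 2.

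In Sections 2–5, $G=(V,E)$ has maximum degree at most $\Delta$.

## 2. A circuit model and the sharp disk

A *trail* is a walk $\gamma=v_0e_1v_1\cdots e_kv_k$, $k\ge0$, with distinct edges. A *circuit* is a closed trail of positive length, taken up to cyclic shift and reversal. If a circuit contains $e=vu$, then exactly one of its representatives starts at $v$ with the edge $e$.

For a set $\mathcal C$ of pairwise edge-disjoint circuits, let $2k_v(\mathcal C)$ be the degree of $v$ in their union. Write $\mathbf x^{\mathcal C}$ and $\mathbf x^\gamma$ for the products of the edge weights. Define
$$m_0=1,\qquad m_k=(2k+1)\,m_{k+1},$$
so that $m_k=1/(2k-1)!!$. For a spanning subgraph $H$ of $G$, a vector $j\in\mathbb Z_{\ge0}^V$ and $N\in\mathbb C$, put
$$Y(H,j)=\sum_{\mathcal C}N^{|\mathcal C|}\,\mathbf x^{\mathcal C}\prod_{v\in V}m_{j_v+k_v(\mathcal C)},$$
where $\mathcal C$ ranges over sets of edge-disjoint circuits of $H$.

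Decomposing an even set into circuits amounts to pairing its edges at every vertex. A vertex of degree $2k$ has $1/m_k$ pairings. Hence
$$Y(G,0)=Z_G(\mathbf x)\quad\text{when }N=1.\tag{1}$$
The next proposition therefore contains Theorem 1(a).

**Proposition 3.** If $|x_e|\le1/d$ for all $e$ and $|N|<5/4$, then $Y(H,j)\ne0$ for all $H$ and $j$.

**Proof.** We use trail weights in the spirit of the random-walk representation of Brydges, Fröhlich and Spencer [BFS]. Let $1_v$ be the indicator vector of $v$. For a trail $\gamma=v_0e_1\cdots e_kv_k$ in $H$, let $H-\gamma$ be $H$ with the edges of $\gamma$ deleted, and set
$$W_{H,j}(\gamma)=\mathbf x^\gamma\,Y(H-\gamma,\ j+1_{v_0}+\dots+1_{v_k}).$$
Fix $H$, $j$ and a vertex $v$, and write $W=W_{H,j}$. The trivial trail at $v$ has weight $W_0=Y(H,j+1_v)$. For an edge $e$ of $H$ at $v$, let $\mathcal W_e$ be the set of closed trails from $v$ with first edge $e$. Put
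$$\Sigma_e=\sum_{\omega\in\mathcal W_e}|W(\omega)|,\qquad \Sigma=\sum_{e\ni v}\Sigma_e .$$

*Step 1: two identities.* Separating the circuit that contains $e$, if there is one, gives
$$W_0=Y(H-e,j+1_v)+N\sum_{\omega\in\mathcal W_e}W(\omega).\tag{2}$$
Next, substitute $m_{j_v+k_v}=(2j_v+1+2k_v)\,m_{j_v+1+k_v}$ in $Y(H,j)$. Since $2k_v(\mathcal C)$ counts the edges at $v$ used by $\mathcal C$, we get
$$Y(H,j)=(2j_v+1)W_0+N\sum_{e\ni v}\sum_{\omega\in\mathcal W_e}W(\omega).\tag{3}$$

*Step 2: an inequality.* Define
$$h_{H,j,v}(t)=\Delta-\deg_H(t)+2d\,j_t-1_v(t),\qquad S(H,j,v)=\sum_{\gamma}|W_{H,j}(\gamma)|\;h_{H,j,v}(\operatorname{end}\gamma),$$
where $\gamma$ ranges over all trails of $H$ starting at $v$. We claim that
$$S(H,j,v)+\Delta(2-|N|)\,\Sigma\le d\,|Y(H,j)|.\tag{4}$$
We prove this for all $j$ and $v$ by induction on the number of edges of $H$. If $v$ is isolated, the argument does not use the induction hypothesis, so it also covers the base case.

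Let $e=vu$ be an edge of $H$, and let $S_e$ be the contribution to $S(H,j,v)$ of the trails with first edge $e$. These trails are $e\gamma'$ with $\gamma'$ a trail from $u$ in $H-e$. From the definitions, and since $2d+2=2\Delta$,
$$W_{H,j}(e\gamma')=x_e\,W_{H-e,\,j+1_v}(\gamma'),\qquad h_{H-e,\,j+1_v,\,u}=h_{H,j,v}+2\Delta\,1_v .$$
The induction hypothesis, the bound $d|x_e|\le1$ and (2) now give
$$S_e+2\Delta\Sigma_e=|x_e|\,S(H-e,j+1_v,u)\le|Y(H-e,j+1_v)|\le|W_0|+|N|\Sigma_e .$$
Sum over $e$, and add the contribution $(d-\deg_H(v)+2dj_v)|W_0|$ of the trivial trail. Using (3), we obtain
$$S(H,j,v)+2\Delta\Sigma\le d(2j_v+1)|W_0|+|N|\Sigma\le d\,|Y(H,j)|+(d+1)|N|\Sigma .$$
This is (4).

*Step 3: nonvanishing.* We again use induction on the number of edges. If $H$ has no edges, then $Y(H,j)=\prod_vm_{j_v}>0$. Otherwise choose an edge $e$ and an end $v$ of $e$, and suppose that $Y(H,j)=0$.

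By (3), $|W_0|\le|N|\Sigma$. The function $h_{H,j,v}$ is at least $-1$ at $v$ and nonnegative elsewhere. Therefore
$$S(H,j,v)\ge-|W_0|-\Sigma\ge-(1+|N|)\Sigma .$$
Now (4) gives $\big(2\Delta-1-(\Delta+1)|N|\big)\Sigma\le0$. The bracket exceeds $\frac34(\Delta-3)\ge0$, so $\Sigma=0$ and hence $W_0=0$. Then (2) gives $Y(H-e,j+1_v)=0$, contrary to the induction hypothesis. ∎

## 3. Interpolation to a determinant

In Sections 3–5 all edge weights equal $z/d$, and we assume $E\neq\emptyset$. **All constants chosen in these sections are independent of $G$ and $\Delta$.**

Let $I=V\sqcup E$, and take variables $a=(a_i)_{i\in I}$. Define symmetric matrices $T=T(a)$ and $M=M(a)$, indexed by the pairs $(v,e)$ with $v$ an end of $e$. Their only nonzero entries are
$$T_{(u,e),(v,e)}=a_e\quad(e=uv),\qquad M_{(v,e),(v,f)}=a_v/d\quad(e\ne f).$$
The block of $M$ at $v$ has its eigenvalues among $a_v(\deg v-1)/d$ and $-a_v/d$. In the Euclidean operator norm, $\|T\|\le\max|a_e|$ and $\|M\|\le\max|a_v|$. Let
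$$\mathcal O=\{z\in\mathbb C:|z|<\sqrt2\}\setminus\{z\in\mathbb R:|z|\ge1\}.$$
The next lemma is a weighted, uniform variant of the Kotani–Sunada bound on the non-real poles of the Ihara zeta function [KS].

**Lemma 4.** For each compact $K\subset\mathcal O$ there are $C<\infty$ and $\rho\in(0,\frac12)$ such that, with $\Omega_\rho=\{\alpha\in\mathbb C:\operatorname{dist}(\alpha,[0,1])<2\rho\}$,
$$\|(\mathrm{Id}-zTM)^{-1}\|\le C\qquad(z\in K,\ a\in\Omega_\rho^I).$$

**Proof.** First let $a\in[0,1]^I$. Then $T$ and $M$ are real symmetric contractions, and the spectrum of $M$ lies in $[-\frac12,1]$. Hence $M^2\preceq\frac12(M+\mathrm{Id})$.

Suppose there is no uniform bound in this case. Then along some sequence of choices of $\Delta$, $G$, $a$, $z$ and unit vectors $y$, we have $\|y-zTMy\|\to0$ and $z\to z_*\in K$. It follows that
$$1\le|z_*|\liminf\|My\|.\tag{5}$$
So $|z_*|\ge1$, and therefore $z_*$ is not real.

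Taking inner products with $My$ gives $\langle y,My\rangle-z\langle TMy,My\rangle\to0$. Both inner products are real, so both tend to $0$. Thus $\limsup\|My\|^2\le\frac12$, and (5) gives $|z_*|\ge\sqrt2$, a contradiction.

Let $C_0$ be the resulting bound for $a\in[0,1]^I$. Moving each coordinate by less than $2\rho<1$ changes $zTM$ by at most $12\rho$ in norm. If $12\rho C_0\le\frac12$, a Neumann series gives the lemma with $C=2C_0$. ∎

For $z\in\mathcal O$ and $a$ in a convex neighbourhood of $[0,1]^I$, we may now define
$$F=-\frac N2\log\det(\mathrm{Id}-zTM),$$
using the branch that vanishes at $a=0$. This function is jointly holomorphic in $z$, $N$ and $a$.

Write $\partial_i=\partial/\partial a_i$. The matrices $\partial_eT$ and $\partial_vM$ have trace norm at most $2$. So when all $|a_i|\le2$,
$$|\partial_iF|=\Big|\frac{Nz}2\operatorname{tr}\big[(\mathrm{Id}-zTM)^{-1}\partial_i(TM)\big]\Big|\le4|N|\,\|(\mathrm{Id}-zTM)^{-1}\|.\tag{6}$$

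For a one-variable germ $g(\alpha)=\sum_kg_k\alpha^k$, set
$$L_vg=\sum_{k\ge0}m_kg_k\quad(v\in V),\qquad L_eg=g_0+g_1\quad(e\in E).$$
Suppose $g$ is holomorphic near $\{|\alpha|\le\rho\}$. Since $m_k\le1/k!$, Cauchy's formula expresses $L_ig$ as an integral over the circle $|\alpha|=\rho$, and
$$|L_ig|\le \exp(1/\rho)\max_{|\alpha|=\rho}|g(\alpha)|.\tag{7}$$
For $w\in\mathbb C$ and $g$ holomorphic near $[0,1]$, put
$$\ell_ig=(1-w)\,g(1)+w\,L_ig .$$
We let $\ell_i$ act on the variable $a_i$. These operators commute, and $\ell_i1=1$. Write $\ell_J=\prod_{i\in J}\ell_i$, and define
$$\Phi(z,w,N)=\ell_I(e^F).$$
This function is holomorphic on $\mathcal O\times\mathbb C^2$.

**Lemma 5.** $\Phi(z,1,N)=Y(G,0)$, where all edge weights are $z/d$.

**Proof.** At $w=1$ only the Taylor series at $a=0$ matters, and the operators $L_e$ kill every monomial divisible by some $a_e^2$. So we may compute modulo these monomials.

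We have $F=\frac N2\sum_{k\ge1}\frac{z^k}k\operatorname{tr}\big((TM)^k\big)$. The trace is the sum of $d^{-k}\prod_{s=1}^ka_{e_s}a_{v_s}$ over closed walks $v_0e_1\cdots e_kv_k$ whose cyclically consecutive edges differ. Only closed trails survive, and a circuit of length $k$ has $2k$ representatives. Exponentiating gives
$$e^F\equiv\sum_{\mathcal C}N^{|\mathcal C|}\prod_{e\text{ used by }\mathcal C}\frac{za_e}d\ \prod_{v}a_v^{k_v(\mathcal C)},$$
where $\mathcal C$ ranges over sets of edge-disjoint circuits. Now apply $\prod_iL_i$. ∎

## 4. Two zero-free regions for $\Phi$

We use two unital Banach algebras $\mathcal A$ of holomorphic functions of $a$.

- The *Wiener algebra* of radius $R\in(1,2]$ consists of the power series $g=\sum_\nu g_\nu a^\nu$ with $\|g\|=\sum_\nu|g_\nu|R^{|\nu|}<\infty$.
- The algebra $H^\infty(\Omega_\rho^I)$, with $\rho<\frac12$, carries the supremum norm.

In both, each $\ell_i$ is a bounded operator, and setting $a_i=0$ is a unital homomorphism. Also, the map $g\mapsto\int_0^{a_i}g$, which integrates in the $i$-th variable, has norm at most $2$.

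**Lemma 6.** Suppose that $F\in\mathcal A$ and $\|\partial_iF\|\le\kappa$ for all $i$. Suppose also:

$(*)$ For every $i$ and every $\phi\in\mathcal A$ with $\|\phi\|\le2\kappa$, the element $\ell_i(e^\phi)$ is invertible in $\mathcal A$, and the operator $g\mapsto\ell_i(ge^\phi)/\ell_i(e^\phi)$ has norm at most $1$.

Then $\ell_I(e^F)\neq0$.

**Proof.** We show by induction on $|J|$ that $Q_J=\ell_J(e^F)$ is invertible and that the operator $P_Jg=\ell_J(ge^F)/Q_J$ has norm at most $1$. This is clear for $J=\emptyset$.

Let $i\notin J$. Then $\partial_iQ_J=Q_J\,P_J(\partial_iF)$. Hence
$$Q_J=Q_J|_{a_i=0}\cdot e^\phi,\qquad\phi=\int_0^{a_i}P_J(\partial_iF),\qquad\|\phi\|\le2\kappa .$$
The first factor is invertible and does not depend on $a_i$. Therefore
$$Q_{J\cup\{i\}}=Q_J|_{a_i=0}\cdot\ell_i(e^\phi),\qquad P_{J\cup\{i\}}\,g=\frac{\ell_i(e^\phi P_Jg)}{\ell_i(e^\phi)},$$
and $(*)$ completes the induction step. ∎

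**Proposition 7.** For each $\delta\in(0,1)$ there is $N_0\in(0,\frac12]$ such that $\Phi(z,w,N)\ne0$ whenever
$$|z|\le1-\delta,\qquad|w-1|\le1,\qquad|N|\le N_0 .$$

**Proof.** Choose $R\in(1,2]$ with $R^2(1-\delta)<1$, and use the Wiener algebra of radius $R$. Put $\eta=\frac{R-1}{R+1}$, and define $\kappa>0$ by $e^{2\kappa}-1=\eta$.

Each polynomial $\operatorname{tr}((TM)^k)$ has nonnegative coefficients. So the norms of $F$ and $\partial_iF$ are their values at $|z|$, $|N|$ and $a=(R,\dots,R)$, where the series converge. In particular $F\in\mathcal A$. By (6),
$$\|\partial_iF\|\le\frac{4N_0}{1-R^2(1-\delta)}\le\kappa$$
once $N_0$ is small enough.

It remains to check $(*)$. With $\mu=L_i(\alpha^k)\in[0,1]$, we have $\ell_i(\alpha^k)=\mu+(1-\mu)(1-w)$. This has modulus at most $1$. Hence $\|\ell_i(a_i^kg)\|\le\|g\|$ for all $k\ge0$ and $g\in\mathcal A$.

If $\|\phi\|\le2\kappa$, then $\|e^\phi-1\|\le\eta$, and so $\|\ell_i(e^\phi)-1\|\le\eta$. Thus $\ell_i(e^\phi)$ has an inverse of norm at most $1/(1-\eta)$. The operator $P$ in $(*)$ therefore satisfies
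$$P1=1,\qquad\|Pa_i^k\|\le\frac{1+\eta}{1-\eta}=R\le R^k\quad(k\ge1).$$
Write $g=\sum_kg_ka_i^k$ with each $g_k$ independent of $a_i$. Then $Pg=\sum_kg_k\,Pa_i^k$, and so $\|Pg\|\le\sum_k\|g_k\|R^k=\|g\|$. Lemma 6 applies. ∎

**Proposition 8.** For each compact $K\subset\mathcal O$ there is $w_0\in(0,\frac12]$ such that $\Phi(z,w,N)\neq0$ whenever
$$z\in K,\qquad|w|\le w_0,\qquad|N|\le1 .$$

**Proof.** Take $C$ and $\rho$ from Lemma 4, and use $\mathcal A=H^\infty(\Omega_\rho^I)$. By (6), $\|\partial_iF\|\le\kappa:=4C$. Since the domain is bounded and convex, this also shows that $F\in\mathcal A$.

To check $(*)$, fix all variables except $a_i$. Let $g$ and $\phi$ be holomorphic on $\Omega_\rho$, with $|g|\le1$ and $|\phi|\le2\kappa$. By (7), if $w_0$ is small enough, then
$$|\ell_i(e^\phi)|\ge(1-w_0)e^{-2\kappa}-w_0e^{1/\rho+2\kappa}\ge\tfrac12e^{-2\kappa}.$$
This gives invertibility.

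By the Schwarz–Pick lemma on $\Omega_\rho$, there is $\tau=\tau(\rho)<1$ such that, for $|\alpha|=\rho$,
$$|g(\alpha)-g(1)|\le\tau\,|1-\overline{g(1)}g(\alpha)|\le\tau\big(1-|g(1)|^2+|g(\alpha)-g(1)|\big).$$
So $|g(\alpha)-g(1)|\le\frac{2\tau}{1-\tau}(1-|g(1)|)$ on that circle. Using (7) again,
$$\left|\frac{\ell_i(ge^\phi)}{\ell_i(e^\phi)}-g(1)\right|=\frac{\big|w\,L_i\big((g-g(1))e^\phi\big)\big|}{|\ell_i(e^\phi)|}\le\frac{4\tau\,w_0\,e^{1/\rho+4\kappa}}{1-\tau}\,(1-|g(1)|).$$
For small $w_0$ the right side is at most $1-|g(1)|$, so $|\ell_i(ge^\phi)/\ell_i(e^\phi)|\le1$. Lemma 6 applies. ∎

## 5. Beyond the disk: proof of Theorem 1(b)

Write $D(c,r)$ and $\overline D(c,r)$ for open and closed disks. The next lemma is a classical Hartogs-type argument.

**Lemma 9.** Let $D_1$ and $D_2$ be closed disks of positive radius with $D_2\subset\operatorname{int}D_1$, and let $s_*\in\operatorname{int}D_1\setminus D_2$. There is $\theta\in(0,1)$, depending only on $D_1$, $D_2$ and $s_*$, with the following property.

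Let $0<r_1<r_2$, and let $f(z,s)$ be holomorphic near $\overline D(c,r_2)\times D_1$. Suppose $f$ has no zeros on $\overline D(c,r_1)\times D_1$ and none on $\overline D(c,r_2)\times D_2$. Then $f(z,s_*)\ne0$ for $|z-c|<r_1^{1-\theta}r_2^\theta$.

**Proof.** Let $\theta$ be the harmonic measure of $\partial D_2$ in $\operatorname{int}D_1\setminus D_2$, seen from $s_*$. Expand $1/f=\sum_kc_k(s)(z-c)^k$. Each $c_k$ is holomorphic near $D_1$.

Cauchy's estimates give a finite $A_f$ such that $|c_k|\le A_fr_1^{-k}$ on $D_1$ and $|c_k|\le A_fr_2^{-k}$ on $D_2$, for all $k$. Since $\log|c_k|$ is subharmonic,
$$|c_k(s_*)|\le A_f\,(r_1^{1-\theta}r_2^\theta)^{-k}.$$
So the series at $s_*$ converges in the stated disk, whatever the value of $A_f$. By the identity theorem, its product with $f(\cdot,s_*)$ equals $1$ there. ∎

Fix a non-real $\zeta$ with $|\zeta|=1$, and put $c=\zeta/2$. The disk $\overline D(c,\frac12)$ lies in the closed unit disk and meets the unit circle only at $\zeta$, so it lies in $\mathcal O$. Choose $r>\frac12$ such that $K=\overline D(c,r)\subset\mathcal O$, and take $w_0$ from Proposition 8.

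*From small $w$ to $w=1$.* Let $\theta$ be given by Lemma 9 for
$$D_1=\overline D(1,1),\qquad D_2=\overline D(w_0/2,\,w_0/4),\qquad s_*=1 .$$
Since $r>\frac12$, we can choose $\delta\in(0,\frac12)$ and $r'$ with
$$\tfrac12<r'<(\tfrac12-\delta)^{1-\theta}r^\theta .$$
Now take $N_0$ from Proposition 7 for this $\delta$, and fix $N$ with $|N|\le N_0$. By Propositions 7 and 8, the function $f(z,w)=\Phi(z,w,N)$ satisfies the hypotheses of Lemma 9 with $r_1=\frac12-\delta$ and $r_2=r$. Hence
$$\Phi(z,1,N)\ne0\qquad(|z-c|\le r',\ |N|\le N_0).\tag{8}$$

*From small $N$ to $N=1$.* By Lemma 5 and Proposition 3,
$$\Phi(z,1,N)\ne0\qquad(|z-c|\le\tfrac12,\ |N|\le\tfrac65).\tag{9}$$
By (8) and (9), Lemma 9 applies to $f(z,N)=\Phi(z,1,N)$ with
$$D_1=\overline D(0,\tfrac65),\quad D_2=\overline D(0,N_0),\quad s_*=1,\quad r_1=\tfrac12,\quad r_2=r'.$$
It gives $r_\zeta>\frac12$, depending only on $\zeta$, such that $\Phi(z,1,1)\ne0$ on $D(\zeta/2,r_\zeta)$. By (1) and Lemma 5, $\Phi(z,1,1)=Z_G(z/d)$.

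The disk $D(\zeta/2,r_\zeta)$ contains both $0$ and $\zeta$. Together with part (a), this proves part (b) with
$$U=D(0,1)\ \cup\bigcup_{|\zeta|=1,\ \zeta\ne\pm1}D(\zeta/2,r_\zeta).\qquad∎$$

## 6. Optimality: proof of Theorem 1(c)

Fix real numbers $r>x>1/d$. We show that some simple bipartite $\Delta$-regular graph has a zero of modulus less than $r$.

Choose an integer $\lambda\ge2$ with $dx(1-1/\lambda)>1$. For a positive integer $q$, put $s=\binom\Delta2q$ and $p=\lambda s$. Fix $q$ so large that
$$\big(dx(1-1/\lambda)\big)^s\,(dq+1)^{-d\Delta/2}\ge2.\tag{10}$$

Let $G_0$ be a simple bipartite $\Delta$-regular graph of girth at least $g$, with $n$ vertices. Such graphs exist for every $g$: take bipartite double covers of the regular graphs of large girth of Erdős and Sachs. Let $G$ be a random $p$-lift of $G_0$. That is, replace each vertex by a fibre of $p$ vertices, and each edge by an independent uniform perfect matching between the two fibres. Every such $G$ is simple, bipartite and $\Delta$-regular, with girth at least $g$.

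At each vertex of $G_0$, assign to each pair of incident edges a $q$-subset of the fibre, with these subsets pairwise disjoint. There are at least $(p-s)^s/(q!)^{\binom\Delta2}$ choices per vertex. Each edge of $G_0$ then has $dq$ assigned vertices at each end. Its matching joins these two sets with probability $\binom p{dq}^{-1}\ge(dq)!/p^{dq}$.

If this happens for every edge, the matched edges form an even set of size $sn$, and this set determines the assignment. Therefore
$$\mathbb E\,Z_G(x)\ge\left[\big(x(1-s/p)\big)^s\left(\frac{(dq)!}{(q!)^d}\right)^{\Delta/2}\right]^n\ge2^n .$$
The last step uses (10) and the bound $(dq)!/(q!)^d\ge d^{dq}(dq+1)^{-d}$ on the largest multinomial coefficient. Fix a lift with $Z_G(x)\ge2^n$.

Suppose that $Z_G$ has no zero of modulus less than $r$. Factoring $Z_G$ shows that the $k$-th Taylor coefficient of $\log Z_G$ has modulus at most $|E(G)|\,r^{-k}$. By the girth condition, the coefficients with $k<g$ vanish. Hence
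$$n\log2\le\log Z_G(x)\le\frac{p\Delta n}2\sum_{k\ge g}(x/r)^k .$$
Since $p$ does not depend on $g$, this is false for large $g$.

Now let $r\downarrow1/d$. By parts (a) and (b), the zeros we have found can accumulate only at $\pm1/d$. For bipartite $G$ the polynomial $Z_G$ is even, so both points are limits of zeros. ∎

## 7. Proof of Theorem 2

For a spanning subgraph $H$, let $\Gamma_H(u,t)$ be the total weight of the non-backtracking walks from $u$ to $t$ in $H$. Each traversal of an edge $e$ contributes a factor $|x_e|$, and the trivial walk has weight $1$. The function $\Gamma_H$ is symmetric, and it is finite by the hypothesis on $B$.

For uniform $\sigma\in\{\pm1\}^V$ we have $Z_H=\mathbb E\,\Pi_H$, where $\Pi_H=\prod_{e=uv\in E(H)}(1+x_e\sigma_u\sigma_v)$. When $Z_H\ne0$, put $C_H(u,t)=\mathbb E[\sigma_u\sigma_t\Pi_H]/Z_H$. We prove by induction on the number of edges that
$$Z_H\ne0\quad\text{and}\quad|C_H(u,t)|\le\Gamma_H(u,t)\ \text{ for all }u,t.$$
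This is clear if $H$ has no edges. Otherwise take any edge $e=uv$ of $H$, and put $H'=H-e$ and $\beta=|x_e|\,\Gamma_{H'}(u,v)$.

Consider two disjoint families of non-backtracking walks from $u$ to $t$ in $H$. The first consists of the walks that never traverse $e$ from $u$ to $v$. The second consists of the walks that begin with $e$ and never traverse it from $v$ to $u$. Cutting these walks at their uses of $e$ gives
$$\Gamma_H(u,t)\ge\big(\Gamma_{H'}(u,t)+|x_e|\,\Gamma_{H'}(v,t)\big)\sum_{k\ge0}\beta^k .$$
Taking $t=u$ shows that $\beta<1$. By induction, $|x_eC_{H'}(u,v)|\le\beta$. Hence $Z_H=Z_{H'}\big(1+x_eC_{H'}(u,v)\big)\ne0$, and
$$|C_H(u,t)|=\left|\frac{C_{H'}(u,t)+x_eC_{H'}(v,t)}{1+x_eC_{H'}(u,v)}\right|\le\frac{\Gamma_{H'}(u,t)+|x_e|\,\Gamma_{H'}(v,t)}{1-\beta}\le\Gamma_H(u,t).$$
This covers every non-isolated vertex $u$. If $u$ is isolated, then $C_H(u,t)=\Gamma_H(u,t)=1_u(t)$. ∎
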